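\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bR}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\X}{\mathbf X}
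\newcommand{\Y}{\mathbf Y}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\Qb}{\overline{\overline Q}}
\newcommand{\fe}{f^{\ep\eta}}
\newcommand{\gge}{g^{\ep\eta}}
\newcommand{\re}{\rho^{\ep\eta}}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the diffusion and guiding center limit of the linear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Abdallah and El Hajj showed that, when the mean free path and the ratio of
the gyration period to the collision time both vanish, the linear Boltzmann
equation reduces to diffusion along the magnetic field and guiding center
drift across it. We give a short proof of this theorem, with no relation
between the two parameters. It uses explicit test functions of the guiding
center and of a corrected magnetic moment, and needs no expansion or
regularity estimate for a cell problem. The cross section is only measurable,
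and the identification of the limit takes no derivative of the electric field.
\end{abstract}

\section{Introduction}

In a strong uniform magnetic field $\vec B$, a charged particle turns rapidly
on a small circle. The center of this circle, the guiding center, follows the
field line, and an electric field $\vec E$ makes it drift across that line with
velocity $\vec E\times\vec B/B^2$ \cite{Northrop}. Reduced plasma models keep
this slow motion and discard the gyration. They were derived from the Vlasov
equation by Fr\'enod and Sonnendr\"ucker \cite{FS} and by Golse and
Saint-Raymond \cite{GSR}; general magnetic fields are treated in \cite{FR}.

\medskip

Frequent collisions with a thermal bath lead instead to drift-diffusion
equations \cite{BSS,Poupaud,DGP}. Ben Abdallah and El Hajj \cite{BE} combined
the two limits for the linear Boltzmann equation. Their problem contains the
scaled mean free path $\ep$ and the ratio $\eta^2$ of the gyration period to the
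collision time. As both tend to zero, the density diffuses along $\vec B$, with
a coefficient given by a gyroaveraged collision operator, and drifts across
$\vec B$. Averaged collision kernels are studied further in \cite{BG}, and
Fokker--Planck models in other scalings in \cite{Herda,HR,BV}. We know of no
proof of the theorem of \cite{BE} other than the original one.

That proof tests the equation with the solution of a cell problem depending on
$\eta$, and most of the work goes into controlling this solution as
$\eta\to0$. It requires integration along the gyration, weighted bounds on two
velocity derivatives, a solvability theory for a nonsymmetric averaged
operator, Hilbert expansions with remainder estimates, and a further corrector
for a term of size $1/\eta$.

\medskip

We avoid all of these steps by using test functions of
\[
\bR=\br+\ep\eta\,\bv\times\ez,\qquad v_z,\qquad
\mu=\tfrac12|\bv_\perp|^2+V(t,\br)-V(t,\bR),
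\]
where $V$ is the electric potential. The transport operator applied to these
quantities produces no negative power of $\eta$, so that weak limits can be
taken at once. Functions of $\bR$ give the conservation law with its drift.
Functions of $(\bR,v_z,\mu)$ give the averaged cell problem, which is the only
one that has to be solved.

The ingredients have a long history. The variable $\bR$ is the classical
guiding center. Miot \cite{Miot} used test functions of $\bR$ for the
collisionless Vlasov--Poisson system, following the coordinates of \cite{GHN}.
The linearization of $\mu$ in $\ep\eta$ is the usual first correction to the
magnetic moment, which appears for instance in \cite{FR}. Taking the weak limit
of the deviation from equilibrium is standard for diffusion limits
\cite{Poupaud,DGP}, and adapting test functions to a singular operator is the
idea of the perturbed test function method \cite{Evans}. Our contribution is to
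observe that $\mu$, with the exact potential difference, separates the two
limits for every ratio $\ep/\eta$ and every Lipschitz potential.

\medskip

Section 2 states the two limit theorems and compares them with those of
\cite{BE}, including the questions of uniqueness that arise for rough electric
fields. Section 3 solves the cell problems, and Section 4 constructs the test
functions. The theorems are proved in Section 5, and Section 6 contains some
final comments.

\section{Setting of the problem and main results}

Write $\br=(\br_\perp,z)\in\RR^3$ for the position and
$\bv=(\bv_\perp,v_z)\in\RR^3$ for the velocity, the magnetic field being
directed along $\ez$. Perpendicular vectors are also regarded as vectors of
$\RR^3$. On a fixed time interval $[0,T]$ we consider
\begin{equation}\label{boltz}
\Lambda\fe=\frac{Q(\fe)}{\ep^2},\qquad \fe(0)=f_0,\qquad
\Lambda=\pa_t+\frac{\T_z}{\ep}+\frac{\T_\perp}{\ep\eta}+\frac{\G}{\ep^2\eta^2},
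\end{equation}
where
\[
\T_z=v_z\pa_z+E_z\pa_{v_z},\qquad
\T_\perp=\bv_\perp\cdot\nabla_{\br_\perp}+\E_\perp\cdot\nabla_{\bv_\perp},\qquad
\G=(\bv\times\ez)\cdot\nabla_\bv .
\]
With $\MM(\bv)=(2\pi)^{-3/2}e^{-|\bv|^2/2}$, collisions are described by
\begin{equation}\label{Q}
Q(f)(\bv)=\int_{\RR^3}\sigma(\bv,\bv')\,[\MM(\bv)f(\bv')-\MM(\bv')f(\bv)]\,d\bv'.
\end{equation}

\subsection{Scaling}

The scaling is derived in \cite[Section 2.1]{BE}. In the macroscopic time unit,
the collision time is $\ep^2$ and the gyration period is of order
$\ep^2\eta^2$. The perpendicular unit of length is $\eta$ times the parallel
one. In that unit the drift velocity is of order one and the Larmor radius is
of order $\ep\eta$.

\subsection{Notations}

Let $L^2_\MM=L^2(\RR^3,d\bv/\MM)$, with scalar product $(\cdot,\cdot)_\MM$ and
norm $\|\cdot\|_\MM$, and let $\HH=L^2(\RR^3_\br;L^2_\MM)$. We denote by
$\A$ the average over rotations of $\bv$ around $\ez$. It is the orthogonal
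projection of $L^2_\MM$ onto the cylindrically symmetric functions. We set
\[
N=\Big\{h\in L^2_\MM:\int h\,d\bv=0\Big\},\qquad \overline N=\A N,\qquad
Q^\eta=Q-\eta^{-2}\G .
\]
The operator $\Qb$ is given by \eqref{Q}, with $\sigma$ averaged over
independent rotations of $\bv$ and $\bv'$ around $\ez$. For functions of
$(t,\br,\bv)$ we write
\[
\langle f,\psi\rangle=\int_0^T\!\!\int_{\RR^6}f\psi\,d\br\,d\bv\,dt,\qquad
\|\psi\|_*^2=\langle\MM,\psi^2\rangle,
\]
so that $|\langle f,\psi\rangle|\le\|f\|_{L^2(0,T;\HH)}\|\psi\|_*$. The
following hypotheses hold throughout.

\begin{assumption}\label{A1}
The cross section is measurable, and
$0<\alpha_1\le\sigma(\bv,\bv')=\sigma(\bv',\bv)\le\alpha_2$.
\end{assumption}

\begin{assumption}\label{A2}
$\E=-\nabla_\br V$ with $V\in C^1([0,T];W^{1,\infty}(\RR^3))$.
\end{assumption}

We also fix $f_0\in\HH$ and put $\rho_0=\int f_0\,d\bv$. Since $V$ is bounded,
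$\HH$ is the space $L^2_{\MM_V}$ of \cite{BE}, with an equivalent norm. We call
$\E$ \emph{locally Lipschitz} if $\E\in L^\infty(0,T;W^{1,\infty}_{loc})$; this
is not assumed unless stated.

\subsection{Main results}

We decompose a solution of \eqref{boltz} as
\[
\fe=\re\MM+\ep\,\gge,\qquad \re=\int\fe\,d\bv .
\]
In both theorems, $(\fe)$ is any family of weak solutions
(Definition \ref{weakdef}) satisfying the entropy estimate
\begin{equation}\label{bound}
\|\fe\|_{L^\infty(0,T;\HH)}+\|\gge\|_{L^2(0,T;\HH)}\le C,
\end{equation}
with $C$ independent of $\ep$ and $\eta$. This is the estimate satisfied by
the solutions considered in \cite{BE}. We prove in Theorem \ref{existence} that
such a family always exists, and that for locally Lipschitz $\E$ there is no
other weak solution.

The coefficients of the limit equations are defined through the cell problems
\begin{align}
-Q^\eta(\X^\eta)&=(\eta^{-2}\bv_\perp,\,v_z)\,\MM,&
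\X^\eta&=(\X^\eta_\perp,X^\eta_z)\in N^3,\label{celleta}\\
-\Qb(X_z^{(0)})&=v_z\MM,& X_z^{(0)}&\in\overline N,\label{cell0}
\end{align}
which are solved in Section 3. The first theorem concerns fixed $\eta$.

\begin{theorem}\label{th1}
Fix $\eta>0$ and let
\[
\bw=(\eta^{-1}\bv_\perp,\,v_z),\qquad \Y=(\eta\X^\eta_\perp,\,X^\eta_z),\qquad
\DD^\eta=\int\bw\otimes\Y\,d\bv .
\]
As $\ep\to0$, $\fe$ converges to $\rho_\eta\MM$ in $L^\infty(0,T;\HH)$ weak $*$,
where $\rho_\eta$ is the unique weak solution in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ of
\begin{equation}\label{limeta}
\pa_t\rho_\eta-\Div\big(\DD^\eta(\nabla\rho_\eta-\rho_\eta\E)\big)=0,\qquad
\rho_\eta(0)=\rho_0 .
\end{equation}
\end{theorem}

The main theorem concerns the joint limit. The limit problem is
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\pa_t\rho+\pa_zJ_z+\Div(\rho\,\E\times\ez)=0,\qquad \rho(0)=\rho_0,\\
&J_z=-D_z(\pa_z\rho-E_z\rho),\qquad D_z=\int v_zX_z^{(0)}\,d\bv .
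\end{aligned}\right.
\end{equation}
By a solution of \eqref{lim} we mean a weak solution
$\rho\in L^\infty(0,T;L^2)$ with $\pa_z\rho\in L^2((0,T)\times\RR^3)$.

\begin{theorem}\label{th2}
Let $\ep$ and $\eta$ tend to zero, with no relation between them.
\begin{enumerate}
\item Every sequence $(\ep_n,\eta_n)\to(0,0)$ has a subsequence along which
$\fe$ converges in $L^\infty(0,T;\HH)$ weak $*$ to $\rho\MM$, where $\rho$ solves
\eqref{lim}.
\item The whole family converges whenever the solution of \eqref{lim} is
unique. This is the case if $\E$ is locally Lipschitz.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
These are the limits of \cite[Theorems 2.1 and 2.2]{BE}, without the hypothesis
$\sigma\in W^{2,\infty}$ made there. Two points about uniqueness need comment.

(a) The statement in \cite{BE} refers to \emph{the} solution of \eqref{lim}.
The proof given there extracts subsequences and takes uniqueness for granted.
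Uniqueness does not follow from Assumption \ref{A2}, which is why we separate
items 1 and 2. Indeed, by \cite{ABC1,ABC2} there is a compactly supported
Lipschitz function $V(\br_\perp)$ for which the planar equation
$\pa_tu+\Div(u\,\E\times\ez)=0$ has a nonzero bounded solution with $u(0)=0$.
This solution vanishes outside the support of $V$. Its product with a Gaussian
solution of $\pa_tw=D_z\pa_z^2w$ solves \eqref{lim} with $\rho_0=0$.

(b) In \cite[Theorems 2.1 and 5.1]{BE}, uniqueness and strong time continuity
for the kinetic equation \eqref{boltz} are also asserted under
Assumption \ref{A2}, and the proof is omitted as classical. We prove these two
properties only for locally Lipschitz $\E$, and we do not know whether they hold
for bounded $\E$. Our proofs of the limits use neither. The proof of the joint
limit in \cite{BE} itself needs a differentiable field, since its Lemma 5.2 uses
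an expression containing $\E_\perp$ as a $C^1$ test function.
\end{remark}

\section{Analysis of the operators $Q^\eta$ and $\Qb$}

All that we need about collisions is contained in the following standard facts.

\begin{proposition}\label{cell}
\begin{enumerate}
\item $Q$ is bounded and symmetric on $L^2_\MM$, vanishes on $\MM$, takes its
values in $N$, and satisfies $-(Q(h),h)_\MM\ge\alpha_1\|h\|_\MM^2$ for $h\in N$.
\item For $k\in N$, the equation $-Q^\eta(h)=k$ has a unique distributional
solution $h\in N$.
\item On $\overline N$ we have $\Qb=\A Q$. For $k\in\overline N$, the equation
$-\Qb(h)=k$ has a unique solution $h\in\overline N$.
\end{enumerate}
In items 2 and 3, $(k,h)_\MM\ge\alpha_1\|h\|_\MM^2$.
\end{proposition}

\begin{proof}
Boundedness follows from $|Q(h)|\le\alpha_2(|h|+\MM\int|h|\,d\bv)$. With primes
denoting values at $\bv'$, the symmetry of $\sigma$ gives
\[
-(Q(h),k)_\MM=\frac12\iint\sigma\MM\MM'
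\Big(\frac h\MM-\frac{h'}{\MM'}\Big)\Big(\frac k\MM-\frac{k'}{\MM'}\Big)\,d\bv\,d\bv'.
\]
For $k=h\in N$ and $\sigma$ replaced by $1$, the right-hand side equals
$\|h\|_\MM^2$. Item 1 follows.

In cylindrical coordinates $\G=-\pa_\theta$. Fourier series in $\theta$ show
that $\G$, on the domain $\{h\in L^2_\MM:\G h\in L^2_\MM\}$, is skew-adjoint,
and that its kernel is the range of $\A$. It therefore restricts to a
skew-adjoint operator on $N=\MM^\perp$. On $N$, the closed operator
$\eta^{-2}\G-Q$ and its adjoint $-\eta^{-2}\G-Q$ are both coercive with constant
$\alpha_1$. Hence the former is injective, with closed and dense range. A
distributional solution in $N$ belongs to the domain because $Q$ is bounded.
This proves item 2.

If $h\in\overline N$, the bracket in \eqref{Q} is invariant under rotations of
$\bv$ and of $\bv'$, whence $\A Q(h)=\Qb(h)$. So $-\Qb$ is bounded and coercive
on $\overline N$, and the Lax--Milgram lemma gives item 3.
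\end{proof}

Thus \eqref{celleta} and \eqref{cell0} are uniquely solvable. Since
$-Q^\eta(\Y)=\bw\MM$, the last inequality of the proposition also gives
\begin{equation}\label{positive}
D_z\ge\alpha_1\|X_z^{(0)}\|_\MM^2>0,\qquad
\xi\cdot\DD^\eta\xi\ge\alpha_1\|\xi\cdot\Y\|_\MM^2>0\quad\text{for }\xi\in\RR^3\setminus\{0\}.
\end{equation}

\begin{remark}
In \cite{BE}, $X_z^{(0)}$ is also described as the leading term of $X_z^\eta$.
We do not use this, but it is quickly checked. We have
$\|X^\eta_z\|_\MM\le1/\alpha_1$ and $\G X_z^\eta=\eta^2(Q(X_z^\eta)+v_z\MM)$.
By Wirtinger's inequality in $\theta$, $h=X_z^\eta-\A X_z^\eta$ is $O(\eta^2)$.
Averaging the equation gives $-\Qb(\A X_z^\eta-X_z^{(0)})=\A Q(h)$. Hence
$X_z^\eta=X_z^{(0)}+O(\eta^2)$ in $L^2_\MM$.
\end{remark}

\section{Guiding center test functions}

In this section $\ep,\eta\in(0,1]$, and $O(\cdot)$ is uniform in both
parameters. Recall that
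\[
\bR=\br+\ep\eta\,\bv\times\ez,\qquad
\mu=\tfrac12|\bv_\perp|^2+V(t,\br)-V(t,\bR).
\]
The field $\E$ is evaluated at $(t,\br)$ unless another argument is shown.

\begin{lemma}\label{invariants}
For almost every $(t,\br,\bv)$,
\[
\Lambda\bR=\E\times\ez+\frac{v_z}{\ep}\,\ez,\qquad
\Lambda v_z=\frac{E_z}{\ep},\qquad
\Lambda\mu=\frac{v_z}{\ep}\big(E_z(t,\bR)-E_z(t,\br)\big)+O(1).
\]
\end{lemma}

\begin{proof}
By the definition of $\Lambda$,
\[
\Lambda\br=\frac{\bv_\perp}{\ep\eta}+\frac{v_z}{\ep}\ez,\qquad
\Lambda\bv=\frac{\E_\perp}{\ep\eta}+\frac{E_z}{\ep}\ez+\frac{\bv\times\ez}{\ep^2\eta^2}.
\]
Since $(\bv\times\ez)\times\ez=-\bv_\perp$, the first two identities follow.
Next, $V$ is Lipschitz and $(t,\br,\bv)\mapsto(t,\bR,\bv)$ is a linear
bijection, so the chain rule holds almost everywhere and gives
\begin{align*}
\Lambda\big[\tfrac12|\bv_\perp|^2+V(t,\br)\big]&=\pa_tV(t,\br)-\frac{v_z}{\ep}E_z(t,\br),\\
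\Lambda\big[V(t,\bR)\big]&=\pa_tV(t,\bR)-\E(t,\bR)\cdot(\E\times\ez)-\frac{v_z}{\ep}E_z(t,\bR).
\end{align*}
Subtract, and use that $\pa_tV$ and $\E$ are bounded.
\end{proof}

\begin{lemma}\label{tests}
Let $\phi\in C_c^\infty([0,T)\times\RR^3)$.
\begin{enumerate}
\item We have $\|(1+|\bv|)(\phi(t,\bR)-\phi(t,\br))\|_*=O(\ep\eta)$. The same
bound holds at $t=0$ in $L^2(\MM\,d\br\,d\bv)$.
\item Let $a\in C_c^\infty(\RR^2)$ and $b(\bv)=a(v_z,\frac12|\bv_\perp|^2)$.
Then $\psi=\phi(t,\bR)\,a(v_z,\mu)$ is Lipschitz with compact support and, as
$\ep,\eta\to0$,
\[
\|\psi-\phi b\|_*\to0,\qquad \|\ep\Lambda\psi-\T_z(\phi b)\|_*\to0,
\]
where $\phi b$ stands for $\phi(t,\br)b(\bv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $(t,\bv)$, the map $\br\mapsto\bR$ is a translation of length at most
$\ep\eta|\bv|$. Hence
$\|\phi(t,\bR)-\phi(t,\br)\|_{L^2(d\br)}\le\ep\eta|\bv|\,\|\nabla\phi(t)\|_{L^2}$,
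which gives item 1.

On the support of $\psi$, the quantities $\bR$, $v_z$ and $\mu$ are bounded. As
$V$ is bounded, this support lies in a compact set independent of $\ep$ and
$\eta$. On that set, $\bR\to\br$ and $\mu\to\frac12|\bv_\perp|^2$ uniformly, so
$\psi\to\phi b$ uniformly. By Lemma \ref{invariants},
\begin{align*}
\ep\Lambda\psi={}&v_z\,\pa_z\phi(t,\bR)\,a(v_z,\mu)+E_z\,\phi(t,\bR)\,\pa_1a(v_z,\mu)\\
&+v_z\big(E_z(t,\bR)-E_z(t,\br)\big)\,\phi(t,\bR)\,\pa_2a(v_z,\mu)+O(\ep).
\end{align*}
The first line converges to $\T_z(\phi b)$ in $L^\infty$. The second tends to
zero in $L^2$, by continuity of translations in $L^2_{loc}(d\br)$ and dominated
convergence in $(t,\bv)$.
\end{proof}

\section{Proof of the main theorems}

We first define weak solutions and establish \eqref{bound}. Note that
$Q(\fe)=\ep Q(\gge)$.

\begin{definition}\label{weakdef}
A function $\fe\in L^\infty(0,T;\HH)$ is a weak solution of \eqref{boltz} if
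\begin{equation}\label{weak}
\langle\fe,\Lambda\psi\rangle+\frac1\ep\langle Q(\gge),\psi\rangle
+\int_{\RR^6}f_0\,\psi|_{t=0}\,d\br\,d\bv=0
\end{equation}
for all $\psi\in C_c^1([0,T)\times\RR^6)$.
\end{definition}

By mollification, \eqref{weak} extends to Lipschitz functions with compact
support in $[0,T)\times\RR^6$. It also holds for $\psi=\phi(t,\br)$ and
$\psi=\phi(t,\bR)$ with $\phi\in C_c^\infty([0,T)\times\RR^3)$. To see this,
multiply $\psi$ by a radial cutoff $\chi(\bv/n)$ and let $n\to\infty$: for fixed
$\ep$ and $\eta$, $\Lambda[\chi(\bv/n)]=O(1/n)$, while $\|\psi\|_*$ and
$\|\Lambda\psi\|_*$ are finite.

\begin{theorem}\label{existence}
For all $\ep,\eta>0$, \eqref{boltz} has a weak solution satisfying
\eqref{bound}, with $C$ depending only on $\|f_0\|_\HH$, $T$, $\alpha_1$,
$\|V\|_\infty$ and $\|\pa_tV\|_\infty$. If $\E$ is locally Lipschitz, the weak
solution is unique and belongs to $C([0,T];\HH)$.
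\end{theorem}

\begin{proof}
The argument is classical. Suppose first that $\E$ is locally Lipschitz, and let
$\MM_V=\MM e^{-V}$. Since $\Lambda\MM_V=-\pa_tV\,\MM_V$, the equation for
$h=\fe/\sqrt{\MM_V}$ is
\[
\Lambda h=B(t)h,\qquad
B(t)h=\tfrac12\pa_tV\,h+\ep^{-2}\MM^{-1/2}Q(\MM^{1/2}h),
\]
and $B(t)$ is bounded on $L^2(\RR^6)$. The characteristic flow of $\Lambda$ is
global, locally bi-Lipschitz and measure preserving. Composition with it
defines unitary operators $U(t)$ on $L^2(\RR^6)$ and preserves the class of
compactly supported Lipschitz test functions. Thus \eqref{weak} is equivalent
to the linear differential equation $(Uh)'=UBU^{-1}(Uh)$ in $L^2(\RR^6)$, whose
coefficient is bounded and strongly continuous. This gives existence,
uniqueness and continuity. By Proposition \ref{cell}, it also gives
\[
\frac12\frac{d}{dt}\|h\|_{L^2}^2=(Bh,h)_{L^2}
\le\frac12\|\pa_tV\|_\infty\|h\|_{L^2}^2-\alpha_1\int e^V\|\gge\|_\MM^2\,d\br .
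\]
Gronwall's lemma yields \eqref{bound}.

In general, mollify $V$ in $\br$. The constant in \eqref{bound} is uniform, and
the mollified fields converge to $\E$ in $L^2_{loc}$. Any weak $*$ limit of the
corresponding solutions satisfies \eqref{weak} and \eqref{bound}.
\end{proof}

The proofs of the two limits start in the same way. Take any sequence of
parameters with $\ep\to0$. By \eqref{bound}, along a subsequence,
\[
\fe\rightharpoonup\rho\MM\ \text{ in }L^\infty(0,T;\HH)\text{ weak }*,\qquad
\gge\rightharpoonup g\ \text{ in }L^2(0,T;\HH),
\]
with $\rho\in L^\infty(0,T;L^2)$ and $\int g\,d\bv=0$. Then also
$Q(\gge)\rightharpoonup Q(g)$. For $\phi\in C_c^\infty((0,T)\times\RR^3)$ we set
\[
g_\phi=\iint g\,\phi\,d\br\,dt\in N,\qquad
\F=(\F_\perp,F_z)=-\iint\rho\,(\nabla\phi+\E\phi)\,d\br\,dt .
\]
The vector $\F$ is the value at $\phi$ of the distribution $\nabla\rho-\rho\E$.
For $b\in C_c^\infty(\RR^3_\bv)$, an integration by parts in $\bv$ gives
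\begin{equation}\label{parts}
\langle\rho\MM,\T_z(\phi b)\rangle=-F_z\int v_z\MM b\,d\bv,\qquad
\langle\rho\MM,\T_\perp(\phi b)\rangle=-\F_\perp\cdot\int\bv_\perp\MM b\,d\bv .
\end{equation}
Finally, take $\psi=\ep\phi b$ in \eqref{weak}. Since $\int\MM\,\G b\,d\bv=0$, we get
\begin{equation}\label{basic}
\big\langle\fe,(\ep\pa_t+\T_z+\eta^{-1}\T_\perp)(\phi b)\big\rangle
+\eta^{-2}\langle\gge,\phi\,\G b\rangle+\langle Q(\gge),\phi b\rangle=0 .
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

Let $\ep\to0$ in \eqref{basic}. By \eqref{parts},
$Q^\eta(g_\phi)=\F\cdot\bw\,\MM$ in the sense of distributions, so
$g_\phi=-\F\cdot\Y$ by Proposition \ref{cell}. Multiplying by $\bw$ and
integrating, we find
\[
\J:=\int\bw\,g\,d\bv=-\DD^\eta(\nabla\rho-\rho\E).
\]
As $\J\in L^2$ and $\DD^\eta$ is invertible by \eqref{positive}, we have
$\rho\in L^2(0,T;H^1)$. Next, for $\psi=\phi(t,\br)$ with
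$\phi\in C_c^\infty([0,T)\times\RR^3)$, \eqref{weak} reads
\[
\langle\fe,\pa_t\phi\rangle+\langle\gge,\bw\cdot\nabla\phi\rangle+\int\rho_0\,\phi(0,\br)\,d\br=0 .
\]
Its limit is the weak form of \eqref{limeta}.

A solution of \eqref{limeta} in the stated class has
$\pa_t\rho\in L^2(0,T;H^{-1})$. By \eqref{positive} and Young's inequality it
satisfies
\[
\frac12\frac d{dt}\|\rho\|_{L^2}^2=-\int\nabla\rho\cdot\DD^\eta(\nabla\rho-\rho\E)\,d\br
\le C_\eta\|\rho\|_{L^2}^2 .
\]
The solution is therefore unique, and the whole family converges. \qed

\subsection{Proof of Theorem \ref{th2}}

Now $\eta\to0$ as well. We set $J_z=\int v_zg\,d\bv\in L^2((0,T)\times\RR^3)$.

\medskip
\noindent\emph{Step 1: cylindrical symmetry.}
Multiply \eqref{basic} by $\eta^2$ and pass to the limit. Only the term
containing $\G$ remains, so $\G g_\phi=0$. Hence $g_\phi\in\overline N$.

\medskip
\noindent\emph{Step 2: the parallel current.}
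Let $\phi\in C_c^\infty((0,T)\times\RR^3)$, and take $\psi$ and $b$ as in item 2
of Lemma \ref{tests}. Then \eqref{weak} reads
\[
\langle\fe,\ep\Lambda\psi\rangle+\langle Q(\gge),\psi\rangle=0 .
\]
Each term pairs a weakly convergent sequence with a strongly convergent one.
Passing to the limit and using \eqref{parts}, we obtain
\[
\int\big(Q(g_\phi)-F_z\,v_z\MM\big)\,a\big(v_z,\tfrac12|\bv_\perp|^2\big)\,d\bv=0
\qquad\text{for all }a\in C_c^\infty(\RR^2).
\]
This says that $\A Q(g_\phi)=F_zv_z\MM$. By Step 1 and
Proposition \ref{cell}, $g_\phi=-F_zX_z^{(0)}$. Multiplying by $v_z$ and
integrating gives $\iint J_z\phi\,d\br\,dt=-D_zF_z$, that is,
\[
J_z=-D_z(\pa_z\rho-E_z\rho).
\]
In particular $\pa_z\rho\in L^2$, because $D_z>0$.

\medskip
\noindent\emph{Step 3: the conservation law.}
Take $\psi=\phi(t,\bR)$ with $\phi\in C_c^\infty([0,T)\times\RR^3)$. By
Lemma \ref{invariants},
\[
\Lambda\psi=\pa_t\phi(t,\bR)+(\E\times\ez)\cdot\nabla\phi(t,\bR)+\frac{v_z}{\ep}\,\pa_z\phi(t,\bR).
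\]
Since $\bR$ does not depend on $v_z$ and $v_z\MM$ is odd in $v_z$, we have
$\langle\re\MM,v_z\pa_z\phi(t,\bR)\rangle=0$. Since $Q$ conserves mass, we have
$\langle Q(\gge),\phi(t,\br)\rangle=0$. Therefore \eqref{weak} becomes
\begin{multline*}
\big\langle\fe,\pa_t\phi(t,\bR)+(\E\times\ez)\cdot\nabla\phi(t,\bR)\big\rangle
+\big\langle\gge,v_z\pa_z\phi(t,\bR)\big\rangle\\
+\int_{\RR^6}f_0\,\phi(0,\bR)\,d\br\,d\bv
=-\frac1\ep\big\langle Q(\gge),\phi(t,\bR)-\phi(t,\br)\big\rangle .
\end{multline*}
Apply item 1 of Lemma \ref{tests} to $\phi$ and its derivatives. The right-hand
side is $O(\eta)$, and on the left $\bR$ can be replaced by $\br$ with an error
$O(\ep\eta)$. In the limit,
\[
\iint\Big(\rho\,\pa_t\phi+\rho\,(\E\times\ez)\cdot\nabla\phi+J_z\,\pa_z\phi\Big)\,d\br\,dt
+\int\rho_0\,\phi(0,\br)\,d\br=0 .
\]
Together with Step 2, this proves item 1.

\medskip
\noindent\emph{Step 4: convergence of the whole family.}
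If \eqref{lim} has only one solution, all the subsequences in item 1 have the
same limit, so the family converges. It remains to recall the usual proof of
uniqueness for locally Lipschitz $\E$. The field $\bu=\E\times\ez$ is bounded,
and it is divergence free because $\E$ is a gradient. Let $\rho$ solve
\eqref{lim} with $\rho_0=0$, and let $\rho_k=\omega_k*\rho$ be a mollification
in $\br$. Then
\[
\pa_t\rho_k+\bu\cdot\nabla\rho_k+\pa_z(\omega_k*J_z)
=\bu\cdot\nabla\rho_k-\omega_k*\Div(\rho\bu).
\]
By the Friedrichs commutator lemma \cite[Lemma II.1]{DL}, the right-hand side
tends to zero in $L^1(0,T;L^2_{loc})$ whenever
$\bu\in L^1(0,T;W^{1,\infty}_{loc})$ and $\rho\in L^\infty(0,T;L^2_{loc})$.
Multiply by $\rho_k\,\chi(\br/n)$, with $\chi$ a cutoff, and integrate. Letting
$k\to\infty$ and then $n\to\infty$, we get, for almost every $t$,
\[
\frac12\|\rho(t)\|_{L^2}^2=-D_z\int_0^t\!\!\int(\pa_z\rho-E_z\rho)\,\pa_z\rho\,d\br\,ds
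\le\frac{D_z}4\|E_z\|_\infty^2\int_0^t\|\rho(s)\|_{L^2}^2\,ds .
\]
Hence $\rho=0$ by Gronwall's lemma. \qed

\section{Concluding remarks}

The joint limit follows from three choices of test function: $\phi(t,\br)b(\bv)$
for cylindrical symmetry, $\phi(t,\bR)a(v_z,\mu)$ for the parallel current, and
$\phi(t,\bR)$ for the drift. None of them involves the collision operator. The
proof therefore applies to any operator $Q$ satisfying item 1 of
Proposition \ref{cell}, with $\Qb$ defined as $\A Q$ on $\overline N$. The
expansions of \cite[Proposition 2.1]{BE} keep their own interest, since they
give the collisional correction to the drift, but the limit theorems do not
depend on them. The uniformity of the magnetic field is used in the exact
cancellations of Lemma \ref{invariants}; a variable field would call for further
corrections, such as those of \cite{FR}.

\begin{thebibliography}{99}

\bibitem{ABC1} G. Alberti, S. Bianchini and G. Crippa, \emph{A uniqueness result
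for the continuity equation in two dimensions}, J. Eur. Math. Soc. 16 (2014),
201--234.

\bibitem{ABC2} G. Alberti, S. Bianchini and G. Crippa, \emph{Structure of level
sets and Sard-type properties of Lipschitz maps}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) 12 (2013), 863--902.

\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation
and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984),
617--649.

\bibitem{BE} N. Ben Abdallah and R. El Hajj, \emph{Diffusion and guiding center
approximation for particle transport in strong magnetic fields}, Kinet. Relat.
Models 1 (2008); arXiv:1005.2890.

\bibitem{BG} M. Bostan and I. M. Gamba, \emph{Impact of strong magnetic fields on
collision mechanism for transport of charged particles}, arXiv:1205.2327.

\bibitem{BV} M. Bostan and A.-T. Vu, \emph{Long time behavior for collisional
strongly magnetized plasma in three space dimensions}, arXiv:2303.16669.

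\bibitem{DGP} P. Degond, T. Goudon and F. Poupaud, \emph{Diffusion limit for non
homogeneous and non-micro-reversible processes}, Indiana Univ. Math. J. 49
(2000), 1175--1198.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential
equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989),
511--547.

\bibitem{Evans} L. C. Evans, \emph{The perturbed test function method for
viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111
(1989), 359--375.

\bibitem{FR} F. Filbet and L. M. Rodrigues, \emph{Asymptotics of the three
dimensional Vlasov equation in the large magnetic field limit},
arXiv:1811.09087.

\bibitem{FS} E. Fr\'enod and E. Sonnendr\"ucker, \emph{Homogenization of the
Vlasov equation and of the Vlasov--Poisson system with a strong external
magnetic field}, Asymptot. Anal. 18 (1998), 193--213.

\bibitem{GHN} P. Ghendrih, M. Hauray and A. Nouri, \emph{Derivation of a
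gyrokinetic model. Existence and uniqueness of specific stationary solutions},
Kinet. Relat. Models 2 (2009), 707--725.

\bibitem{GSR} F. Golse and L. Saint-Raymond, \emph{The Vlasov--Poisson system
with strong magnetic field}, J. Math. Pures Appl. 78 (1999), 791--817.

\bibitem{Herda} M. Herda, \emph{On massless electron limit for a multispecies
kinetic system with external magnetic field}, arXiv:1504.08139.

\bibitem{HR} M. Herda and L. M. Rodrigues, \emph{Anisotropic Boltzmann--Gibbs
dynamics of strongly magnetized Vlasov--Fokker--Planck equations},
arXiv:1610.05138.

\bibitem{Miot} E. Miot, \emph{On the gyrokinetic limit for the two-dimensional
Vlasov--Poisson system}, arXiv:1603.04502.

\bibitem{Northrop} T. G. Northrop, \emph{The Adiabatic Motion of Charged
Particles}, Interscience, New York, 1963.

\bibitem{Poupaud} F. Poupaud, \emph{Diffusion approximation of the linear
semiconductor Boltzmann equation: analysis of boundary layers}, Asymptotic
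Anal. 4 (1991), 293--317.

\end{thebibliography}

\end{document}
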